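\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Om{\Omega}
\def\pom{\partial\Omega}
\def\T{\mathcal T}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title[Optimal regularity for prescribed Gauss curvature]{Optimal Boundary Regularity for the Equation of Prescribed Gauss Curvature without Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal global modulus of continuity of convex solutions of
\[\det D^2u=K(x)(1+|Du|^2)^{\frac{n+2}{2}}\]
in a bounded convex $C^{1,1}$ domain, when no boundary condition is imposed. If $K$ lies between two positive constants, the modulus is $t^{1/2}|\log t|^{\frac{n(n-2)}{2(n-1)}}$, and it is attained by a graph of constant Gauss curvature over a ball. Thus all solutions are $C^{1/2}$ up to the boundary if and only if $n=2$. If $K$ is only bounded from below, the optimal power of the logarithm is $\frac{n-1}{2}$. We also find the optimal modulus for a two-parameter class of Monge-Amp\`ere inequalities, in which the Gauss curvature equation is a critical case.
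\end{abstract}

\maketitle

\noindent{\bf Key Words:} prescribed Gauss curvature, Monge-Amp\`ere equation, boundary regularity

\smallskip
\noindent{\bf AMS Mathematics Subject Classification:} 35J96, 35B65, 53C45.

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout the paper, $n\geq2$, solutions are convex, and $\Om\subset\R^n$ is a bounded convex domain with $C^{1,1}$ boundary. We do not require $\Om$ to be uniformly convex. We write $d(x)=\operatorname{dist}(x,\pom)$ and
\[L(t)=1+\max\{0,\log(1/t)\},\quad t>0.\]
The graph of $u$ has Gauss curvature $K$ if
\begin{equation}\label{eq:gauss}
\det D^2u=K(x)(1+|Du|^2)^{\frac{n+2}{2}}\quad\text{in }\Om .
\end{equation}
We understand \eqref{eq:gauss} in the sense of Aleksandrov, that is,
\[\int_{\partial u(E)}(1+|p|^2)^{-\frac{n+2}{2}}\,dp=\int_EK\,dx\quad\text{for all Borel sets }E\subset\Om .\]

Trudinger and Urbas \cite{TU} showed that Dirichlet data for \eqref{eq:gauss} cannot be prescribed freely when $K$ is positive on $\pom$. In the extremal case, where $\int_\Om K$ is the volume of the unit ball, the equation alone determines $u$ up to a constant; see Urbas \cite{U84}. One therefore asks how much regularity up to the boundary is forced by \eqref{eq:gauss} itself. Urbas \cite{U88} discovered that a positive lower bound on $K$ implies a global H\"older estimate, with exponent $\frac1{2n}$, whatever the boundary values are. The hemisphere shows that the exponent cannot exceed $\frac12$. Later, Urbas \cite{U91} obtained the exponent $\frac12$ for sufficiently smooth data, near a uniformly convex portion of $\pom$ on which the gradient of $u$ is infinite. To our knowledge, the optimal regularity of general solutions has remained undetermined.

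We settle this problem in all dimensions. The hemisphere gives the right answer when $n=2$, but not when $n\geq3$.

\begin{Theorem}\label{thm:main}
Let $u$ be a solution of \eqref{eq:gauss}, where $K$ is measurable and $0<\lambda\leq K\leq\Lambda$. Then $u$ extends continuously to $\bar\Om$, and
\begin{align}
\label{eq:main 1}|u(x)-u(y)|&\leq C|x-y|^{\frac12}L(|x-y|)^{\frac{n(n-2)}{2(n-1)}},&&\forall x,y\in\bar\Om,\\
\label{eq:main 2}|u(x)-u(y)|&\leq C|x-y|\,L(|x-y|)^{\frac n2},&&\forall x,y\in\pom,
\end{align}
where $C$ depends only on $n$, $\lambda$, $\Lambda$ and $\Om$. In particular, $u\in C^{1/2}(\bar\Om)$ if $n=2$.
\end{Theorem}

\begin{Theorem}\label{thm:sharp}
Let $\Om$ be a unit ball. For each of the estimates \eqref{eq:main 1} and \eqref{eq:main 2}, there is a solution of \eqref{eq:gauss}, with $K$ a positive constant, for which the reverse inequality holds with some $C>0$ along a sequence of pairs $x_j\neq y_j$, $|x_j-y_j|\to0$. In particular, if $n\geq3$, a graph of constant Gauss curvature need not belong to $C^{1/2}(\bar\Om)$.
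\end{Theorem}

The logarithms appear because \eqref{eq:gauss} is critical among the structure conditions of the type considered in \cite{U88}, namely
\begin{equation}\label{eq:sub}
\det D^2u\geq\lambda\,d(x)^{\beta}(1+|Du|^2)^{\frac q2}\quad\text{a.e. in }\Om,
\end{equation}
where $\lambda>0$, $\beta\geq0$ and $q>n+1+\beta$. Set
\[\mu=q-n-2-2\beta,\qquad \gamma=\frac{q-n-1-\beta}{q-n}\in(0,1),\qquad k=\frac{q-2}{q-n}\geq1,\]
and define
\[
\omega(t)=\begin{cases}t^{\gamma}&\text{if }\mu<0,\\ t^{\frac12}L(t)^{\frac{k(n-1)}{n+\beta}}&\text{if }\mu=0,\\ t^{\frac{q-2-\beta}{q+n-2}}&\text{if }\mu>0,\end{cases}
\qquad
G(r)=\begin{cases}r^{2\gamma-1}&\text{if }\mu<0,\\ L(r)^{k}&\text{if }\mu=0,\\ 1&\text{if }\mu>0.\end{cases}
\]

\begin{Theorem}\label{thm:sub}
Let $u$ be a convex function satisfying \eqref{eq:sub}. Then $u$ extends continuously to $\bar\Om$, and
\begin{align}
\label{eq:sub 1}|u(x)-u(y)|&\leq C\omega(|x-y|),&&\forall x,y\in\bar\Om,\\
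\label{eq:sub 2}|u(x)-u(y)|&\leq C|x-y|\,G(|x-y|),&&\forall x,y\in\pom,
\end{align}
where $C$ depends only on $n$, $q$, $\beta$, $\lambda$ and $\Om$. If $\Om$ is a unit ball and $\lambda$ is small, neither estimate holds with a modulus of smaller order at $0$.
\end{Theorem}

\begin{Remark}
For $q=n+2$ and $\beta=0$ we have $\mu=0$, $G=L^{n/2}$ and $\omega(t)=t^{1/2}L(t)^{(n-1)/2}$. Hence the upper bound on $K$ is needed for \eqref{eq:main 1}, but not for \eqref{eq:main 2}. The restriction on $q$ is necessary: when $q=n+1+\beta$, the function $-\log(1-|x|^2)$ satisfies \eqref{eq:sub} in the unit ball.
\end{Remark}

Theorem \ref{thm:main} applies in particular to the extremal case, with measurable curvature and on domains which may have flat sides. The solutions in Theorem \ref{thm:sharp} for $n\geq3$ come from a Dirichlet problem, and we make no claim that the logarithms are needed in the extremal case.

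The proofs treat the tangential and normal directions separately. In Section \ref{sec:tangential}, we compare $u$ with a barrier which is vertical along a paraboloid and has a conical singularity at its vertex. This bounds the tangential slopes of $u$ at scale $r$ by $G(r)$.

In Section \ref{sec:volume}, we choose a point where the gradient is nearly maximal relative to the expected bound. If this point has distance $\delta$ from the boundary, and the normal slope there is of order $h/\delta$, we study a {\sl tangential section} $D$ of $u$ with height $h$. We estimate $h$ by comparing an upper bound for the volume of $D$ with lower bounds for its widths. Comparisons of this kind between the volume and the tangential size of boundary sections are used by Savin \cite{S} for the Dirichlet problem. The form needed for Theorem \ref{thm:main}, in which the longest tangential direction is separated from the other $n-2$, is used by Jian and Tu \cite[Lemma 5.1]{JT} for the oblique derivative problem.

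In Section \ref{sec:length}, we use the upper bound on $K$ to prove that $D$ has length of order $\sqrt\delta$ in at least one direction. Otherwise, a blow-down of $u$ would be a cone independent of the normal variable, and its curvature would concentrate on a null set. This gives Theorem \ref{thm:main}. The examples which prove optimality are constructed in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

We write $x=(x',x_n)$, and $x=(x_1,x'',x_n)$ if $n\geq3$. Balls in $\R^{n-1}$ are denoted by $B'_r(x')$, or by $B_r'$ if the center is $0$, and $|E|$ is the Lebesgue measure of $E$ in the appropriate dimension. A constant is {\sl universal} if it depends only on $n$, $q$, $\beta$, $\lambda$, $\Om$, and on $\Lambda$ when an upper bound for $K$ is assumed. The letters $c$ and $C$ stand for positive universal constants. We write $a\lesssim b$ for $a\leq Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$.

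A {\sl subsolution} is a convex function satisfying \eqref{eq:sub}, where $D^2u$ is the pointwise Hessian, which exists almost everywhere. The distributional Hessian of $u$ dominates $D^2u\,dx$, and the absolutely continuous part of the measure $E\mapsto|\partial u(E)|$ is $\det D^2u\,dx$. In particular, a solution of \eqref{eq:gauss} with $K\geq\lambda$ is a subsolution with $q=n+2$ and $\beta=0$. We refer to \cite{B,F,G} for background on convex functions, John's lemma, and the weak continuity of curvature measures.

The following relations are immediate from the definitions, for $0<t\leq1$:
\begin{gather}
\label{eq:gamma}(\gamma-2)+(n-1)(\gamma-1)=\beta+q(\gamma-1),\\
\label{eq:omega}\omega(t)^{q+n-2}\approx G(\sqrt t)^{2(n-1)}\,t^{q-2-\beta},\qquad t^\gamma\lesssim\omega(t)\lesssim\sqrt t\,G(\sqrt t).
\end{gather}

Most of the work is done in the ball $B:=B_1(e_n)$. In this case $d(x)=1-|x-e_n|\leq x_n$, and
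\begin{equation}\label{eq:dist}
d(x)\geq x_n-\frac12|x|^2>\frac34x_n-\frac12|x'|^2\quad\text{if }0<x_n<\frac12 .
\end{equation}

\begin{Lemma}\label{lem:vol}
Let $u$ be convex on a bounded open convex set $E\subset\R^n$, and let $\det D^2u\geq a>0$ a.e. in $E$. Then $a|E|^2\leq C(n)(\osc_Eu)^n$.
\end{Lemma}
\begin{proof}
By John's lemma, after a unimodular affine transformation, $E$ contains a ball $B_r$ with $r^n\approx|E|$. All subgradients on $B_{r/2}$ are bounded by $2r^{-1}\osc_Eu$. Hence $ar^n\lesssim|\partial u(B_{r/2})|\lesssim r^{-n}(\osc_Eu)^n$.
\end{proof}

\begin{Lemma}\label{lem:approx}
Let $u$ be a subsolution in $B$. Then $u$ is the locally uniform limit of subsolutions $u_\varepsilon\in C^\infty(\bar B)$, with $\lambda/2$ in place of $\lambda$. The convergence is uniform if $u\in C(\bar B)$.
\end{Lemma}
\begin{proof}
Translate the center of $B$ to $0$. Let $\eta_\varepsilon$ be a standard mollifier, $s=1-2\varepsilon$ and $u_\varepsilon(x)=s^{-1}(u*\eta_\varepsilon)(sx)$. We have $d\geq s\,d(x)$ on $B_\varepsilon(sx)$. The function $\det^{1/n}$ is concave and increasing on nonnegative matrices, and $(1+|p|^2)^{q/(2n)}$ is convex. Jensen's inequality therefore gives
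\[\det D^2u_\varepsilon\geq s^{n+\beta}\lambda\,d^\beta(1+|Du_\varepsilon|^2)^{\frac q2}.\qedhere\]
\end{proof}

The next estimate is due to Urbas \cite{U84,U88}. We include its short proof.

\begin{Lemma}\label{lem:osc}
Let $u$ be a subsolution in $B$. Then $\osc_Bu\lesssim1$. Consequently, $|p|\lesssim1/d(x)$ for $p\in\partial u(x)$.
\end{Lemma}
\begin{proof}
Translate the center of $B$ to $0$, and assume that $u\in C^\infty(\bar B)$ and $u(0)=0$. Let $|x|\leq\frac12$ and $P=|Du(x)|>0$. By convexity, $|Du|\geq P/2$ on the cone
\[E=\left\{y\in B_{1/4}(x)\,|\ Du(x)\cdot(y-x)\geq P|y-x|/2\right\}.\]
Since $Du$ is injective, \eqref{eq:sub} gives $1\lesssim\int_{\{|p|\geq P/2\}}|p|^{-q}dp\approx P^{n-q}$. Hence $|u|\leq C$ in $\bar B_{1/2}$ and $u\geq-C$ in $B$.

Let $U=-A(1-|x|^2)^\gamma$. The maximum of $u-U$ is not attained on $\partial B$, because $\gamma<1$. At a maximum point with $\frac12<|x|<1$ we would have
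\[A^qd^{\beta+q(\gamma-1)}\lesssim\det D^2u\leq\det D^2U\lesssim A^nd^{(\gamma-2)+(n-1)(\gamma-1)}.\]
By \eqref{eq:gamma}, this is impossible for a large universal $A$. Thus the maximum is attained in $\bar B_{1/2}$, and $u\leq C$.
\end{proof}

\section{A Tangential Growth Lemma}\label{sec:tangential}

In this section, we estimate the growth of a subsolution along a paraboloid, starting from its vertex.

\begin{Lemma}\label{lem:tangential}
Let $u$ be a subsolution in $B$, and let $z$ satisfy $2|z'|^2\leq z_n$ and $0<z_n\leq\frac14$. Then
\begin{equation}\label{eq:tan 1}
u\left(z+(x',|x'|^2)\right)-u(z)\leq C|x'|\,G(|x'|)\quad\text{for }0<|x'|\leq\tfrac14,
\end{equation}
and
\begin{equation}\label{eq:tan 2}
|p'|\leq CG(r)+r|p_n|\quad\text{for all }p\in\partial u(z)\text{ and }0<r\leq\tfrac14 .
\end{equation}
\end{Lemma}

\begin{proof}
Taking $x'=rp'/|p'|$ in \eqref{eq:tan 1} gives \eqref{eq:tan 2}. To prove \eqref{eq:tan 1}, we may assume by Lemma \ref{lem:approx} that $u\in C^\infty(\bar B)$. Let $r=|x'|$, $t=x_n-r^2$, and
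\[E=\left\{x\,|\ 0<r\leq\tfrac14,\ 0\leq t\leq r^2\right\},\qquad \bar u(x)=u(z+x)-u(z).\]
Since $|z'+x'|^2\leq3|z'|^2+\frac32r^2\leq\frac32(z_n+r^2)$, it follows from \eqref{eq:dist} that $d(z+x)>\frac34t$ for $x\in E$.

If $\mu>0$, we replace $G$ in this proof by the comparable function $2-r^\epsilon$, where $\epsilon=\frac{\mu}{q-2}\in(0,1)$. Then $G$ is strictly decreasing on $(0,\frac12]$ in all three cases. Put
\[g(r)=\frac12\left(G(r)-G(2r)\right).\]
We have $g\approx G=r^{\mu/(q-n)}$ if $\mu<0$, $g\approx L^{k-1}$ if $\mu=0$, and $g\approx r^\epsilon$ if $\mu>0$. Noting that $(k-1)(q-2)=k(n-2)$, we obtain in each case
\begin{equation}\label{eq:G g}
r|G'|+r^2|G''|+r|g'|+r^2|g''|\lesssim g\leq\frac G2,\qquad r^\mu G^{n-2}\approx g^{q-2}.
\end{equation}
Our barrier is
\[U(x)=\Phi(r,t):=rG(r)-rg(r)\left(\frac t{r^2}\right)^\gamma .\]
Note that $U\geq\frac12rG(r)$ in $E$. It suffices to bound $A:=\sup_E\bar u/U$, and we may assume that $A>0$.

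\textbf{Step 1}. The supremum is attained. If $\mu\leq0$, then $\bar u/U\to0$ as $r\to0$, because $G(r)\to\infty$. If $\mu>0$, the upper limit of $\bar u/U$ as $r\to0$ is $\frac12|D'\bar u(0)|$, where $D'$ is the gradient in $x'$. If this number is positive, we take $t=0$ and $x'$ in the direction of $D'\bar u(0)$, and find
\[\frac{\bar u}{U}=\frac{|D'\bar u(0)|+O(r)}{2-r^\epsilon}>\frac12|D'\bar u(0)|\quad\text{for small }r.\]
In all cases the upper limit is less than $A$, so $\bar u(x)=AU(x)$ at some $x\in E$.

\textbf{Step 2}. If $r\geq\frac18$ at this point, then $A\lesssim1$ by Lemma \ref{lem:osc}. Suppose that $r<\frac18$. We cannot have $t=0$, since $\Phi_t=-\infty$ there. If $t=r^2$, then $2x$ belongs to $E\cap\{t=0\}$, and convexity gives
\[\bar u(x)\leq\frac12\bar u(2x)\leq ArG(2r)<Ar\left(G(r)-g(r)\right)=AU(x),\]
which is false. Hence $x$ is an interior point of $E$.

\textbf{Step 3}. At $x$ we have $D\bar u=A\,DU$ and $0\leq D^2\bar u\leq A\,D^2U$. Thus
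\begin{equation}\label{eq:touch}
A^qt^\beta|\Phi_t|^q\lesssim A^n\det D^2U .
\end{equation}
Consider the basis formed by $e_n$, the vector $(x'/r,2r)$, and $n-2$ orthonormal vectors of $\R^{n-1}$ perpendicular to $x'$. Its determinant is $\pm1$, and the diagonal entries of $D^2U$ in this basis are $\Phi_{tt}$, $\Phi_{rr}-2\Phi_t$ and $\Phi_r/r-2\Phi_t$. Let $\zeta=t/r^2\in(0,1)$. By \eqref{eq:G g},
\[|\Phi_t|\approx\frac gr\zeta^{\gamma-1},\qquad\Phi_{tt}\lesssim\frac g{r^3}\zeta^{\gamma-2},\qquad|\Phi_{rr}|\lesssim\frac gr,\qquad|\Phi_r|\lesssim G .\]
Since $D^2U(x)\geq0$, Hadamard's inequality yields
\[\det D^2U\lesssim g^2G^{n-2}r^{-n-2}\zeta^{(\gamma-2)+(n-1)(\gamma-1)},\]
while $t^\beta|\Phi_t|^q\approx g^qr^{2\beta-q}\zeta^{\beta+q(\gamma-1)}$. By \eqref{eq:gamma}, \eqref{eq:G g} and \eqref{eq:touch}, we conclude that
\[A^{q-n}\lesssim r^\mu G^{n-2}g^{2-q}\lesssim1.\qedhere\]
\end{proof}

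\section{Volume of Tangential Sections}\label{sec:volume}

Let $\omega_0(t)=t^{\frac12}L(t)^{\frac{n(n-2)}{2(n-1)}}$. In this section, $\sigma$ denotes either $\omega$ or, when $q=n+2$ and $\beta=0$, the modulus $\omega_0$. The function $\Theta(t)=\sigma(t)/t$ is decreasing, and $1\leq G(\sqrt t)\lesssim\Theta(t)$ on $(0,1]$. Our aim is the gradient estimate
\begin{equation}\label{eq:gradient}
|p|\lesssim\Theta(d(x))\quad\text{for all }x\text{ and all }p\in\partial u(x).
\end{equation}

Let $u$ be a Lipschitz subsolution in $B$, and put
\[M=\sup\left\{\frac{|p|}{\Theta(d(x))}\,\Big|\ x\in B,\ p\in\partial u(x)\right\}<\infty .\]
We want to show that $M\lesssim1$, so we assume from now on that $M$ exceeds a large universal constant. Choose $x_0\in B$ and $p^0\in\partial u(x_0)$ with $|p^0|\geq\frac12M\Theta(\delta)$, where $\delta=d(x_0)$. After a rotation of $B$, we have $x_0=\delta e_n$.

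Lemma \ref{lem:osc} gives $M\sigma(\delta)\lesssim1$, so $\delta$ is as small as we wish. It also gives $p^0_n\leq C$. By \eqref{eq:tan 2} with $r=\sqrt\delta$, we have $|p^0|\leq C\Theta(\delta)+\frac54|p^0_n|$. Therefore $p_n^0\leq-\frac14M\Theta(\delta)$, and
\begin{equation}\label{eq:drop}
u\left(\tfrac\delta2e_n\right)-u(\delta e_n)\geq h:=\frac18M\sigma(\delta).
\end{equation}
We work in the cylinder
\[Z=\left\{x\,|\ |x'|\leq\tfrac12\sqrt\delta,\ \tfrac\delta2\leq x_n\leq\tfrac14\right\}.\]
Lemma \ref{lem:tangential} applies at every point of $Z$. Moreover, $d(x)\geq x_n/2$ in $Z$ by \eqref{eq:dist}. Hence
\begin{equation}\label{eq:Z}
|p|\leq M\Theta(x_n/2)\lesssim\frac h\delta\quad\text{for }x\in Z\text{ and }p\in\partial u(x).
\end{equation}
Fix $\xi\in\partial u(\frac\delta2e_n)$ and let $\bar u(x)=u(x)-u(\frac\delta2e_n)-\xi'\cdot x'$, so that $\bar u(\cdot,\frac\delta2)\geq0$. The {\sl tangential section} is the convex set
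\[D=\left\{x'\,|\ |x'|\leq\tfrac12\sqrt\delta,\ \bar u\left(x',\tfrac\delta2\right)\leq h\right\}.\]

\begin{Lemma}\label{lem:section}
We have
\begin{align}
\label{eq:inradius}&B'_\rho\subset D\quad\text{for }\rho=c\min\left\{\frac h{G(\sqrt\delta)},\sqrt\delta\right\},\\
\label{eq:volume}&h^{q-n}|D|^2\lesssim\delta^{q-2-\beta}.
\end{align}
\end{Lemma}
\begin{proof}
By \eqref{eq:tan 2} with $r=\sqrt\delta$ and \eqref{eq:Z}, the Lipschitz constant of $\bar u(\cdot,\frac\delta2)$ on $B'_{\sqrt\delta/2}$ is at most $C(G(\sqrt\delta)+h/\sqrt\delta)$. This proves \eqref{eq:inradius}.

By \eqref{eq:Z}, we have $|\bar u|\lesssim h$ on $D\times[\frac\delta2,\delta]$. Since $\bar u(0,\delta)\leq-h$, convexity gives $\bar u(\cdot,\delta)\leq-h/2$ on $\varepsilon D$ for a small universal $\varepsilon$. Decreasing $\varepsilon$ and using \eqref{eq:Z} again, we also have $\bar u\geq-h/4$ on
\[E=\varepsilon D\times\left[\tfrac\delta2,\tfrac\delta2+\varepsilon\delta\right].\]
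By convexity in $x_n$, it follows that $D_nu\leq-h/(2\delta)$ a.e. in $E$. Thus $\det D^2\bar u\gtrsim\delta^\beta(h/\delta)^q$ a.e. in $E$, and Lemma \ref{lem:vol} yields $\delta^\beta(h/\delta)^q\delta^2|D|^2\lesssim h^n$.
\end{proof}

\begin{proof}[\bf Proof of the estimates in Theorem \ref{thm:sub}]
Take $\sigma=\omega$. Lemma \ref{lem:section} gives $h^{q-n}\rho^{2(n-1)}\lesssim\delta^{q-2-\beta}$. According to which term realizes the minimum in \eqref{eq:inradius}, we have
\[h^{q+n-2}\lesssim G(\sqrt\delta)^{2(n-1)}\delta^{q-2-\beta}\qquad\text{or}\qquad h\lesssim\delta^\gamma .\]
In both cases $h\lesssim\omega(\delta)$ by \eqref{eq:omega}, that is, $M\lesssim1$. This proves \eqref{eq:gradient} for Lipschitz subsolutions in $B$.

Now let $u$ be a subsolution in $\Om$. There is $R>0$ such that every point of $\pom$ lies on the boundary of a ball of radius $R$ contained in $\Om$. Hence each $x\in\Om$ lies in a ball $B_R(a)\subset\Om$ with $R-|x-a|=\min\{d(x),R\}$. For $R'<R$, the function $u$ is Lipschitz on $B_{R'}(a)$. Rescaling this ball to $B$ and letting $R'\to R$, we obtain \eqref{eq:gradient} in $\Om$.

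Fix one such ball $B_R(a)$ and set $x_s=x+s(a-x)$, so that $d(x_s)\geq sR$ for $x\in\Om$ and $0\leq s\leq1$. Given $x,y\in\Om$, let $t=\min\{|x-y|,1\}$. Integrating \eqref{eq:gradient} along the segments joining $x$, $x_t$, $y_t$ and $y$, we get
\[|u(x)-u(y)|\lesssim\int_0^t\Theta(s)\,ds+t\Theta(t)\lesssim\sigma(t).\]
This gives the continuous extension and \eqref{eq:sub 1}.

For \eqref{eq:sub 2}, we may assume after a rigid motion and a dilation that $x=0$ and $B\subset\Om\subset\{x_n>0\}$. It suffices to consider $y\in\pom$ with $0<|y|\leq\frac14$. Let $r=|y'|$. Then $0\leq y_n\leq r^2$, and $r\approx|y|$. By continuity, \eqref{eq:tan 1} holds at $z=0$. Together with \eqref{eq:sub 1} and \eqref{eq:omega}, it gives
\[u(y)-u(0)\leq u(y',r^2)-u(0)+C\omega(r^2)\leq CrG(r).\]
Interchanging $x$ and $y$ completes the proof.
\end{proof}

\section{Length of Tangential Sections and the Optimal Modulus}\label{sec:length}

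In this section, $q=n+2$, $\beta=0$, $\sigma=\omega_0$, and $u$ is a Lipschitz solution of \eqref{eq:gauss} in $B$ with $\lambda\leq K\leq\Lambda$. We keep the notation of Section \ref{sec:volume}.

By John's lemma, there is a linear map $\T$ of $\R^{n-1}$ with $\det\T=|D|$ and $\T^{-1}D\subset B'_{C_n}$. We define the normalization
\[v(y,t)=\frac1h\,\bar u\left(\T y,\frac\delta2(1+t)\right),\qquad y\in Y:=\T^{-1}\bar B'_{\sqrt\delta/2},\quad0\leq t\leq\frac1{2\delta}-1,\]
and put $\varphi=v(\cdot,0)$. Then $\{\varphi\leq1\}=\T^{-1}D$. By convexity,
\begin{equation}\label{eq:phi}
\varphi\geq\varphi(0)=0,\qquad|\{\varphi\leq1\}|=1,\qquad|y|\leq C_n\max\{1,\varphi(y)\}\ \text{ on }Y.
\end{equation}
The first inequality in \eqref{eq:Z} gives $|p|\lesssim h(\delta x_n)^{-1/2}$. From this and \eqref{eq:drop},
\begin{equation}\label{eq:v}
v(0,1)\leq-1,\qquad|v(y,t)-\varphi(y)|\leq C_0\sqrt t
\end{equation}
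with $C_0$ universal.

Next, we write down the curvature bounds for $v$. Let
\[\nu(\Sigma)=\int_\Sigma|\eta_n|^{-n-2}\,d\eta,\qquad\theta=h^2|D|^2\delta^{-n}.\]
By \eqref{eq:volume}, we have $\theta\lesssim1$. At an interior point, a subgradient $\eta$ of $v$ corresponds to the subgradient $p$ of $u$ given by $p'=\xi'+h(\T^{-1})^{T}\eta'$ and $p_n=2h\eta_n/\delta$. Thus
\[|p_n|^{-n-2}dp=\frac{\delta^{n+1}}{2^{n+1}h^2|D|}\,d\nu(\eta),\qquad dx=\frac{\delta|D|}{2}\,dy\,dt .\]
We always have $(1+|p|^2)^{1/2}\geq|p_n|$. By \eqref{eq:tan 2} with $r=\frac14$, these two quantities are comparable on $Z$ when $|p_n|\geq1$. Hence, for every compact set $E$ in the interior of the domain of $v$,
\begin{align}
\label{eq:lower}&\nu(\partial v(E))\gtrsim\theta|E|,\\
\label{eq:upper}&\nu\left(\partial v(E)\cap\{|\eta_n|\geq\delta/h\}\right)\lesssim\theta|E|.
\end{align}
Note also that $\delta/h\lesssim\sqrt\delta$.

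\begin{Lemma}\label{lem:length}
There are universal constants $\delta_0>0$ and $N\geq1$ such that $\min_{\partial Y}\varphi\leq N$ whenever $\delta\leq\delta_0$. Consequently, $D$ contains a point $x'$ with $|x'|=\sqrt\delta/(2N)$.
\end{Lemma}

\begin{proof}
The second assertion follows from the first by convexity. If the first fails, there is a sequence of normalizations $v_j$ with $\delta_j\to0$ and $\min_{\partial Y_j}\varphi_j\to\infty$. Set
\[\Gamma_j(S)=S^{-1}\{\varphi_j\leq S\},\quad S\geq1 .\]
These compact convex sets contain $0$ and decrease as $S$ increases. By \eqref{eq:phi}, they lie in $\bar B'_{C_n}$ and have volume at most $1$.

\textbf{Step 1}. We estimate contact sets from below. For $S\geq2$, let
\[\Sigma_S=\left\{\eta\,\Big|\ |\eta'|\leq\frac1{4C_n},\ \frac1{2S}\leq-\eta_n\leq\frac1S\right\},\qquad\nu(\Sigma_S)\approx S^{n+1}.\]
Let $E_j(S)$ be the compact set of all maximum points of the functions
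\[f_\eta(y,t)=\eta'\cdot y+\eta_nt-v_j(y,t),\quad\eta\in\Sigma_S .\]
By \eqref{eq:phi} and \eqref{eq:v},
\[f_\eta(0,1)\geq\frac12,\qquad f_\eta(y,t)\leq\frac14-\frac34\varphi_j(y)+C_0\sqrt t-\frac t{2S}.\]
Therefore, for a universal $C_1\geq1$,
\begin{equation}\label{eq:contact}
E_j(S)\subset\{\varphi_j\leq C_1S\}\times(0,C_1S^2].
\end{equation}
We can choose $m_j\to\infty$ such that, for $2\leq S\leq m_j$, the set on the right lies in the interior of the domain of $v_j$, and $1/(2S)\geq\delta_j/h_j$. For such $S$ we have $\Sigma_S\subset\partial v_j(E_j(S))$, and \eqref{eq:upper} gives
\[S^{n+1}\lesssim\theta_j|E_j(S)|\lesssim\theta_jS^{n+1}|\Gamma_j(S)|.\]
Since $\theta_j\lesssim1$ and $|\Gamma_j(S)|\leq1$, we conclude that
\begin{equation}\label{eq:step1}
\theta_j\approx1,\qquad|\Gamma_j(S)|\approx1,\qquad|E_j(S)|\gtrsim S^{n+1}\quad\text{for }2\leq S\leq m_j .
\end{equation}

\textbf{Step 2}. We select a scale at which $\varphi_j$ is close to a cone. Choose integers $T_j\to\infty$ with $T_j^{2T_j}\leq m_j$. By monotonicity, one of the numbers $S_j=T_j^{2i+1}$, $0\leq i<T_j$, satisfies
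\[|\Gamma_j(S_j/T_j)|-|\Gamma_j(S_jT_j)|\leq1/T_j .\]
Along a subsequence, these two sets converge in the Hausdorff distance to nested convex sets of the same positive volume, hence to the same convex body $\Gamma\ni0$. Therefore $\Gamma_j(sS_j)\to\Gamma$ for every $s>0$. Let
\[w_j(y,t)=S_j^{-1}v_j(S_jy,S_j^2t).\]
The sublevel sets $\{w_j(\cdot,0)\leq s\}=s\Gamma_j(sS_j)$ converge to $s\Gamma$. Hence, on the open convex cone $\mathcal C=\bigcup_{s>0}s\operatorname{int}\Gamma$, the functions $w_j(\cdot,0)$ converge locally uniformly to
\[\phi(y)=\inf\{s>0\,|\ y\in s\Gamma\},\]
which is convex and homogeneous of degree one. By \eqref{eq:v}, a further subsequence of $w_j$ converges locally uniformly on $\mathcal C\times(0,\infty)$ to a convex function $w$ with
\begin{equation}\label{eq:w}
|w(y,t)-\phi(y)|\leq C_0\sqrt t .
\end{equation}
The rescaling divides both sides of \eqref{eq:lower} by $S_j^{n+1}$. Thus, for every compact set $E\subset\mathcal C\times(0,\infty)$ and all large $j$,
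\begin{equation}\label{eq:lower w}
\nu(\partial w_j(E))\gtrsim|E|.
\end{equation}

\textbf{Step 3}. We claim that $w\geq\phi$. Otherwise, there are $t_0,a,\varepsilon>0$ and a ball $\bar B'_{2\varepsilon}(y_0)\subset\mathcal C$ such that $\phi-w(\cdot,t_0)\geq2a$ on $\bar B'_\varepsilon(y_0)$. For fixed $y$, the function $s\mapsto\phi(sy)-w(sy,t_0)$ is concave and bounded on $(0,\infty)$, so it is nondecreasing. Hence
\[\phi-w(\cdot,t_0)\geq2a\quad\text{on }V:=\bigcup_{s\geq1}s\bar B'_\varepsilon(y_0).\]
Choose $t_1\in(0,t_0)$ with $C_0\sqrt{t_1}\leq a$. Then $w(\cdot,t_1)-w(\cdot,t_0)\geq a$ on $V$. So every subgradient $\eta$ of $w$ on $V\times[t_1/2,t_1]$ satisfies $\eta_n\leq-a/t_0$. By \eqref{eq:w}, we have $|w(\cdot,t)|=O(s)$ on $s\bar B'_{2\varepsilon}(y_0)$, uniformly for $s\geq1$ and $t\leq t_1$. So these subgradients also satisfy $|\eta'|\leq b$ for some constant $b>0$.

For any compact set $E\subset V\times[t_1/2,t_1]$ and all large $j$, it follows that
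\[\partial w_j(E)\subset\left\{\eta\,|\ |\eta'|\leq2b,\ \eta_n\leq-a/(2t_0)\right\}.\]
The set on the right is independent of $E$ and has finite $\nu$-measure. Since $|V|=\infty$, this contradicts \eqref{eq:lower w}, and the claim is proved. Together with \eqref{eq:w} and convexity, it shows that $w$ is nondecreasing in $t$.

\textbf{Step 4}. Let $\tilde E_j=\{(y,t)\,|\ (S_jy,S_j^2t)\in E_j(S_j)\}$. At each point of $\tilde E_j$, the function $w_j$ has a subgradient with $\eta_n\leq-\frac12$. By \eqref{eq:contact} and \eqref{eq:step1},
\[\tilde E_j\subset C_1\Gamma_j(C_1S_j)\times(0,C_1],\qquad|\tilde E_j|\gtrsim1 .\]
Since $\Gamma_j(C_1S_j)\to\Gamma$, there is a compact subset of $\operatorname{int}(C_1\Gamma)\times(0,C_1]$ which meets $\tilde E_j$ for all large $j$. Passing to the limit, we find a point of $\mathcal C\times(0,\infty)$ at which $w$ has a subgradient with $\eta_n\leq-\frac12$. This contradicts Step 3.
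\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The estimate \eqref{eq:main 2} is a special case of \eqref{eq:sub 2}. For \eqref{eq:main 1}, as in Section \ref{sec:volume}, it suffices to prove that $M\lesssim1$ for Lipschitz solutions in $B$, with $\sigma=\omega_0$. We may assume that $\delta\leq\delta_0$.

The convex set $D$ contains $B'_\rho$ and the point given by Lemma \ref{lem:length}. Hence, by \eqref{eq:volume},
\[h\sqrt\delta\,\rho^{n-2}\lesssim h|D|\lesssim\delta^{\frac n2}.\]
If $\rho=c\sqrt\delta$, then $h\lesssim\sqrt\delta$. Otherwise $\rho=ch/G(\sqrt\delta)$, and
\[h\lesssim\sqrt\delta\,G(\sqrt\delta)^{\frac{n-2}{n-1}}\approx\omega_0(\delta),\]
because $G=L^{n/2}$. In both cases $M\lesssim1$.
\end{proof}

\section{Examples}\label{sec:example}

In this section, we prove Theorem \ref{thm:sharp} and the optimality in Theorem \ref{thm:sub}. The domain is $B$. All functions are continuous on $\bar B$, and the constant $\lambda>0$ of each subsolution depends only on $n$, $q$ and $\beta$.

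We use the following gluing. Let $u_0$ be a subsolution, let $W\subset\bar B$ be closed, and let $Q$ be a convex quadratic polynomial satisfying \eqref{eq:sub} in $W$. Suppose that $Q<u_0$ on the relative boundary of $W$ in $\bar B$. Then the function equal to $\max\{u_0,Q\}$ in $W$, and to $u_0$ elsewhere, is locally convex, hence convex. At almost every point its first and second derivatives are those of $u_0$ or those of $Q$. So it is a subsolution.

We begin with the boundary values. Put $\tau_0=x_n-\frac14|x'|^2$, so that $x_n/2\leq\tau_0\leq x_n$ in $B$.

\begin{Example}\label{exam:base}
Let
\[u_0(x)=\begin{cases}-\tau_0^\gamma&\text{if }\mu<0,\\ P(|x'|,x_n)-\chi(\tau_0)&\text{if }\mu=0,\\ |x'|+|x|^2&\text{if }\mu>0,\end{cases}\]
where
\[P(r,x_n)=rL(x_n/r)^k,\qquad P(0,x_n)=0,\qquad\chi(\tau)=\int_0^\tau s^{-\frac12}L(s)^{k-1}ds .\]
Then $u_0$ is a subsolution, $u_0(0)=0$, and $|u_0(y)|\approx|y|G(|y|)$ for $y\in\partial B$ near $0$. Thus \eqref{eq:sub 2} is optimal.
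\end{Example}

\begin{proof}
The case $\mu>0$ is clear. For a concave increasing function $\psi$,
\begin{equation}\label{eq:hess}
D^2(-\psi(\tau_0))=\frac{\psi'}2\operatorname{diag}\{1,\dots,1,0\}+|\psi''|\,D\tau_0\otimes D\tau_0 .
\end{equation}
Since $D_n\tau_0=1$, we have
\begin{equation}\label{eq:det}
\det\left(\operatorname{diag}\{A',0\}+b\,D\tau_0\otimes D\tau_0\right)=b\det A'
\end{equation}
for every $(n-1)\times(n-1)$ matrix $A'$. Together with \eqref{eq:gamma}, these formulas settle the case $\mu<0$.

Let $\mu=0$, $F=L^k$, $r=|x'|$ and $s=x_n/r$. The function $F$ is convex and nonincreasing. Hence $P$ is convex, $P_r=F(s)-sF'(s)\geq F(s)$, and $U(x):=P(|x'|,x_n)$ is convex. In $B$ we have $s\geq\sqrt{x_n/2}$. Writing $\ell=L(x_n)$, we obtain
\[|DU|\lesssim\ell^k+\ell^{k-1}x_n^{-\frac12}\lesssim\ell^{k-1}x_n^{-\frac12},\qquad\frac{P_r}r\geq\frac{sF(s)}{x_n}\gtrsim\ell^kx_n^{-\frac12}.\]
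Here we used that $sF(s)$ is comparable to an increasing function. The number $P_r/r$ is the eigenvalue of $D^2U$ in the $n-2$ directions of $\R^{n-1}$ perpendicular to $x'$. Moreover, $\chi'(\tau_0)\approx\ell^{k-1}x_n^{-1/2}$ and $-\chi''(\tau_0)\gtrsim\ell^{k-1}x_n^{-3/2}$ almost everywhere. By \eqref{eq:hess} and \eqref{eq:det},
\[\det D^2u_0\gtrsim|\chi''|\,\chi'\left(\frac{P_r}r\right)^{n-2}\gtrsim\ell^{kn-2}x_n^{-\frac{n+2}2}.\]
Since $kn-2=q(k-1)$ and $q=n+2+2\beta$, we have shown that
\begin{equation}\label{eq:base}
\det D^2u_0\gtrsim x_n^\beta\left(\ell^{k-1}x_n^{-\frac12}\right)^q,\qquad1+|Du_0|\lesssim\ell^{k-1}x_n^{-\frac12}.
\end{equation}
As $d(x)\leq x_n$, the function $u_0$ is a subsolution. Finally,
\begin{equation}\label{eq:chi}
0\leq\chi(\tau_0)\lesssim\sqrt{x_n}\,L(x_n)^{k-1}.
\end{equation}
On $\partial B$ near $0$ we have $x_n\approx r^2$, and therefore $u_0=(1+o(1))\,rL(r)^k$.
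\end{proof}

To make the normal slope as large as possible, we fill in the tip of the cone.

\begin{Example}\label{exam:tip}
For every small $\delta>0$, there is a subsolution $u$ with
\[u(0)-u(2\delta e_n)\gtrsim\omega(\delta).\]
Thus \eqref{eq:sub 1} is optimal.
\end{Example}

\begin{proof}
If $\mu<0$, take $u=u_0$. If $\mu\geq0$, let $h=\omega(\delta)$, $\rho=4h/G(\sqrt\delta)$, and
\begin{gather*}
W=\bar B\cap\{|x'|\leq\rho,\ x_n\leq2\delta\},\\
Q=h\left(1-\frac{x_n}\delta\right)+\frac h8\left(\frac{|x'|^2}{\rho^2}+\frac{x_n^2}{\delta^2}\right).
\end{gather*}
Since $\rho\geq\delta$, we have $1+|DQ|\lesssim h/\delta$ in $W$. By \eqref{eq:omega},
\[\det D^2Q\approx h^n\rho^{-2(n-1)}\delta^{-2}\approx\delta^\beta(h/\delta)^q .\]
So $Q$ satisfies \eqref{eq:sub} in $W$.

As $\delta\to0$, we have $u_0\geq-o(h)$ in $W$, and $u_0\geq3h$ on $W\cap\{|x'|=\rho\}$. This is clear if $\mu>0$. If $\mu=0$, it follows from \eqref{eq:chi}, the inequality $k-1<\frac{k(n-1)}{n+\beta}$, and the fact that $L(2\delta/\rho)^k=(1+o(1))G(\sqrt\delta)$. On the other hand, $Q<2h$ in $W$, and $Q\leq-\frac38h$ on $W\cap\{x_n=2\delta\}$. So the gluing applies. The resulting subsolution satisfies $u(0)=h$ and $u(2\delta e_n)=u_0(2\delta e_n)\leq o(h)$.
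\end{proof}

This completes the proof of Theorem \ref{thm:sub}. For Theorem \ref{thm:sharp}, the large normal slope has to be forced by the boundary values. In accordance with Lemma \ref{lem:length}, we now use a bump which is long in one tangential direction.

\begin{Example}\label{exam:valley}
Let $n\geq3$, $q=n+2$ and $\beta=0$. There are a subsolution $u$ with $u(0)=0$, numbers $r_j\to0$, and points $z_j,z_j^\pm\in\partial B$ with $|z_j|\approx r_j$, such that the midpoint of $z_j^+$ and $z_j^-$ has distance $2r_j^2$ from $z_j$, and
\begin{equation}\label{eq:valley}
u(z_j)-\frac{u(z_j^+)+u(z_j^-)}2\gtrsim\omega_0(r_j^2),\qquad u(z_j)\gtrsim r_jL(r_j)^{\frac n2}.
\end{equation}
\end{Example}

\begin{proof}
Here $k=n/2$. Let $u_1(x)=u_0(x)+P(|x''|,x_n)$. The added term is convex and nonnegative, and it satisfies the same gradient bound as $U$. By \eqref{eq:base}, $u_1$ is a subsolution.

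For small $r>0$, let $z=(10r,0,z_n)\in\partial B$ with $z_n<1$, and set
\[G=L(r)^{\frac n2},\qquad h=rG^{\frac{n-2}{n-1}}\approx\omega_0(r^2),\qquad\rho=\frac{4h}G .\]
Since $n\geq3$, we have $rL(r)^{k-1}=o(h)$ as $r\to0$. The affine function
\[\tau(x)=1-(x-e_n)\cdot(z-e_n)=(1-z_n)x_n+z_n-10rx_1\]
satisfies $|x-z|^2\leq2\tau(x)$ on $\bar B$. Hence, in the set
\[W=\bar B\cap\{\tau\leq2r^2,\ |x''|\leq\rho\},\]
we have $|x-z|\leq2r$, $8r\leq x_1\leq12r$ and $x_n\approx r^2$. Thus $L(x_n/|x'|)^k=G+O(L(r)^{k-1})$ in $W$, and \eqref{eq:chi} gives $u_0=G|x'|+o(h)$ there. Also, $P(\rho,x_n)=(4+o(1))h$ in $W$. It follows that, in $W$,
\begin{equation}\label{eq:u1}
\begin{cases}u_1\geq Gx_1-o(h)&\text{everywhere},\\ u_1=Gx_1+o(h)&\text{if }x''=0,\\ u_1\geq Gx_1+3h&\text{if }|x''|=\rho .\end{cases}
\end{equation}
Consider
\[Q=Gx_1+h\left(1-\frac\tau{r^2}\right)+\frac h{16}\left(\frac{(x_1-10r)^2}{r^2}+\frac{|x''|^2}{\rho^2}+\frac{\tau^2}{r^4}\right).\]
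We check the conditions for the gluing:
\begin{itemize}
\item in $W$, we have $1+|DQ|\lesssim h/r^2$ and $\det D^2Q\approx h^nr^{-6}\rho^{-2(n-2)}\approx(h/r^2)^{n+2}$;
\item on $W\cap\{\tau=2r^2\}$, we have $Q\leq Gx_1-\frac7{16}h<u_1$;
\item on $W\cap\{|x''|=\rho\}$, we have $Q\leq Gx_1+2h<u_1$.
\end{itemize}
We perform the gluing for all $r=r_j=4^{-j}$ with $j$ large. The corresponding sets $W$ are disjoint and accumulate only at $0$, and the modification in each of them is $O(h)$. We obtain a subsolution $u\in C(\bar B)$ with $u(0)=0$.

For $r=r_j$, we have $u(z)\geq Q(z)=10rG+h$. Let $z^\pm$ be the two points of $\partial B$ with $x''=0$ and $\tau=2r^2$. Their midpoint is $z-2r^2(z-e_n)$, and its first coordinate is less than $10r$. Since $u=u_1$ at $z^\pm$, \eqref{eq:u1} gives
\[\frac12\left(u(z^+)+u(z^-)\right)\leq10rG+o(h).\]
This proves \eqref{eq:valley}.
\end{proof}

To pass from subsolutions to solutions, we use the following case of the existence theorem of Caffarelli, Nirenberg and Spruck \cite[Section 7]{CNS}; see also Guan \cite{Gu}.

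\begin{Theorem}[\cite{CNS}]\label{thm:CNS}
Let $\psi\in C^\infty(\R^n)$ be positive, and let $\underline u\in C^\infty(\bar B)$ be a convex function with $\det D^2\underline u\geq\psi(D\underline u)$. Then there is a convex $v\in C^\infty(\bar B)$ such that $\det D^2v=\psi(Dv)$ and $v\geq\underline u$ in $B$, and $v=\underline u$ on $\partial B$.
\end{Theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}]
Let $q=n+2$ and $\beta=0$. Let $u$ be the subsolution of Example \ref{exam:valley} if $n\geq3$, and let $u=u_0$ if $n=2$. Take the approximations $u_\varepsilon$ of Lemma \ref{lem:approx}. Theorem \ref{thm:CNS} gives solutions $v_\varepsilon\in C^\infty(\bar B)$ of \eqref{eq:gauss} with $K\equiv\lambda/2$, which lie between $u_\varepsilon$ and the harmonic extension of $u_\varepsilon|_{\partial B}$. A subsequence converges locally uniformly to a solution $v$ with $K\equiv\lambda/2$. Since $v$ lies between $u$ and the harmonic extension of $u|_{\partial B}$, we have $v\in C(\bar B)$ and $v=u$ on $\partial B$.

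By Example \ref{exam:base} and the second inequality in \eqref{eq:valley}, $v$ attains the modulus in \eqref{eq:main 2} for every $n\geq2$. If $n\geq3$, convexity and the first inequality in \eqref{eq:valley} give
\[v(z_j)-v\left(\frac{z_j^++z_j^-}2\right)\gtrsim\omega_0(2r_j^2),\]
so $v$ also attains the modulus in \eqref{eq:main 1}. If $n=2$, that modulus is $t^{1/2}$, and it is attained by the hemisphere.
\end{proof}

\begin{Remark}
The function $v$ is a solution in the sense of Aleksandrov. Since it is a limit of the functions $v_\varepsilon$, the estimates \eqref{eq:main 1} and \eqref{eq:main 2} are also optimal as a priori estimates for graphs of constant Gauss curvature which are smooth up to the boundary.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{B} I. J. Bakelman, \emph{Convex Analysis and Nonlinear Geometric Elliptic Equations}, Springer, Berlin, 1994.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations I. Monge-Amp\`ere equation, \emph{Comm. Pure Appl. Math.} 37 (1984), 369--402.

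\bibitem{F} A. Figalli, \emph{The Monge-Amp\`ere Equation and Its Applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem{Gu} B. Guan, The Dirichlet problem for Monge-Amp\`ere equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature, \emph{Trans. Amer. Math. Soc.} 350 (1998), 4955--4971.

\bibitem{G} C. E. Guti\'errez, \emph{The Monge-Amp\`ere Equation}, 2nd ed., Birkh\"auser, 2016.

\bibitem{JT} H. Jian and X. Tu, Boundary $C^{2,\alpha}$ regularity for the oblique boundary value problem of Monge-Amp\`ere equations, arXiv preprint, 2021.

\bibitem{S} O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation, \emph{J. Amer. Math. Soc.} 26 (2013), 63--99.

\bibitem{TU} N. S. Trudinger and J. Urbas, The Dirichlet problem for the equation of prescribed Gauss curvature, \emph{Bull. Austral. Math. Soc.} 28 (1983), 217--231.

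\bibitem{U84} J. Urbas, The equation of prescribed Gauss curvature without boundary conditions, \emph{J. Differential Geom.} 20 (1984), 311--327.

\bibitem{U88} J. Urbas, Global H\"older estimates for equations of Monge-Amp\`ere type, \emph{Invent. Math.} 91 (1988), 1--29.

\bibitem{U91} J. Urbas, Boundary regularity for solutions of the equation of prescribed Gauss curvature, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 499--522.

\end{thebibliography}

\end{document}
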